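\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\cohook}{cohook}

\begin{document}
\title{Balanced modules for special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16D80, 16G10, 16G20}
\keywords{faithfully balanced module, double centralizer property, string algebra, band module, Nakayama algebra}

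\begin{abstract}
We classify the balanced modules for all special biserial algebras, extending the classification of Crawley-Boevey, Ma, Rognerud and Sauter for Nakayama algebras. The classification comes from a combinatorial formula for the dimension of the double centralizer of an arbitrary module. Band modules enter it only through the degrees of minimal polynomials, and never through eigenvalues. For sums of string modules we obtain a cohook criterion. We also give a sharp lower bound for the number of summands of a faithfully balanced module in type $A$, and count these modules for all Nakayama algebras.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Lambda$ be a finite-dimensional algebra over a field $K$. All modules are finite-dimensional left modules. The \emph{biendomorphisms} of a module $M$ are the elements of $\End_E(M)$, where $E=\End_\Lambda(M)$. We write $\delta(M)$ for the codimension of the image of $\Lambda$ in $\End_E(M)$. One calls $M$ \emph{balanced} if $\delta(M)=0$, and \emph{faithfully balanced} if it is also faithful.

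The general theory of such modules is developed in \cite{Mor,MS}. Crawley-Boevey, Ma, Rognerud and Sauter classified them for the path algebra $\Lambda_n$ of the linearly oriented $A_n$ quiver, and then for Nakayama algebras \cite[Theorems 1.1 and 4.1]{CMRS}. Corteel, Jang and Rognerud \cite{CJR} have since put a lattice structure on the basic faithfully balanced $\Lambda_n$-modules. We are not aware of a classification for a wider class of algebras. Here we give one for all special biserial algebras. These include the Nakayama algebras given by quivers with relations, path algebras of type $A$ with any orientation, gentle algebras and Brauer graph algebras. Many of them have infinite representation type.

If $KQ/J$ is special biserial and $I$ is generated by the paths in $J$, then $KQ/I$ is a string algebra, and $\delta(M)$ is the same over both algebras. So let $\Lambda=KQ/I$ be a \emph{string algebra}. This means that $I$ is an admissible ideal generated by paths, at most two arrows start and at most two end at each vertex, and each arrow extends at either end to at most one non-zero path of length two.

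A \emph{letter} is an arrow traversed forwards (a \emph{direct} letter $\alpha$) or backwards (an \emph{inverse} letter $\alpha^{-1}$). A \emph{word} is a walk, written from left to right, which never retraces its last step and contains no path in $I$ or reverse of one. Finite words are \emph{strings}. As in \cite{BR}, we divide the letters starting at each vertex into a left and a right \emph{side}. Each side has at most one direct letter $\alpha$ and at most one inverse letter $\beta^{-1}$, and if it has both, then $\beta$ followed by $\alpha$ is zero. A word lies on the side of its first letter, and each side has its own empty word. The words on a given side are totally ordered by comparing them at the first place where they differ, using
\[
\text{direct letter}\;<\;\text{end of the word}\;<\;\text{inverse letter}.
\]

By \cite{BR}, any module $X$ is a direct sum of modules $M(C)\otimes_K V_C$ and $M(B,V_B)$, for inequivalent strings $C$ and bands $B$. Here $M(C)$ is a string module, and $V_B$ is a vector space with an automorphism. The \emph{degree} of $B$ in $X$ is the degree of the minimal polynomial of this automorphism. From a position in one of these strings or bands one reads a left word $\ell(x)$ and a right word $r(x)$, which are infinite and periodic for a band. The pair $x=(\ell(x),r(x))$ determines the position, and we call it a \emph{point} of $X$. Thus $e_iX=\bigoplus_x X_x$, where $x$ runs over the points at the vertex $i$, and $X_x$ is a copy of $V_C$ or $V_B$.

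For a string $W$, let $N(W)$ be the string module given by the part of $W$ after its first inverse letter, or $0$ if there is no such letter. We adjoin a largest right word $\infty$, and put $N(\infty)=0$ and $M(L^{-1}\infty)=N(L)$. For a band $B$, we let $B^d\infty$ be the part of $B^d$ before its last direct letter.

Given $M$, the \emph{upward sweep} at a vertex $i$ is the following procedure. List the points of $M$ at $i$ by increasing left word, breaking ties by increasing right word. Put $R=\infty$ and examine the points in turn. A point $y$ with $r(y)\ge R$ is passed over. Otherwise it is called \emph{active}, and
\begin{itemize}
\item if $y$ lies on a string, we record $M(\ell(y)^{-1}R)$ and replace $R$ by $r(y)$;
\item if $y$ lies on a band of degree $d$, we write $r(y)=B^\infty$ with $B$ primitive, and replace $R$ by $B^dR$.
\end{itemize}
Finally we record $N(R)$. The modules recorded at the various vertices, taken with multiplicities, are the \emph{corner modules} of $M$. Each is a string module or zero.

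The \emph{downward sweep} is the same procedure with the order on words reversed, so that direct and inverse letters exchange roles, and with nothing recorded. A point $z$ at $i$ of a string module is \emph{covered} if the downward sweep at $i$ has an active point $y$ with $\ell(z)\le\ell(y)$ and $r(z)\le R$, where $R$ is the value just after $y$ is examined. In section~\ref{s:main} we prove our main result.

\begin{thm}\label{t:main}
For any module $M$ over a string algebra, $\delta(M)$ is the total number of uncovered points in the corner modules of $M$. Thus $M$ is balanced if and only if all points of its corner modules are covered. It is faithfully balanced if and only if, in addition, all points of the indecomposable projective modules are covered.
\end{thm}

\begin{cor}
The number $\delta(M)$, and whether $M$ is faithfully balanced over the string algebra, depend only on the strings and bands occurring in $M$ and the degrees of the bands. They do not depend on the eigenvalues or on the field.
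\end{cor}

\begin{exa}
Take the Kronecker quiver, with arrows $\alpha,\beta:1\to2$, and put $\alpha$ and $\beta^{-1}$ on the right. Let $P_k=M((\beta^{-1}\alpha)^k)$ with $k\ge1$, and let $M=P_k\oplus M(B,V)$, with $B$ of degree $d$. The non-zero corner modules are $2k-1$ copies of $P_{k+1}$. The module $P_{k+1}$ has $k+1$ points at vertex $1$ and $k+2$ at vertex $2$. At each vertex $d$ of them are covered, or all if there are fewer. Hence
\[
\delta(M)=(2k-1)\bigl(\max\{k+1-d,0\}+\max\{k+2-d,0\}\bigr),
\]
and $M$ is balanced exactly when $d\ge k+2$.
\end{exa}

Without bands there is a criterion of the same shape as \cite[Theorem 1.1]{CMRS}. Let $w$ be a string; if it is empty, regard $w$ as a right word and $w^{-1}$ as a left word. An \emph{occurrence} of $w$ in $M$ is a pair $(p,q)$ such that $M(p^{-1}wq)$ is a summand of $M$, with $p$ on the side opposite to $w$ and $q$ on the side opposite to $w^{-1}$. Let $p_0,q_0$ be strings on these sides such that $w^{-1}p_0$ and $wq_0$ are strings. We define $\block(p_0,w,q_0)$ to be the set of occurrences with $p\le p_0$ and $q\ge q_0$, and
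\begin{align*}
\cohook(p_0,w,q_0)={}&\{M(p^{-1}v): p\le p_0,\ v<wq_0\}\\
&\cup\{M(v^{-1}q): v>w^{-1}p_0,\ q\ge q_0\}.
\end{align*}
A \emph{path} is a string, possibly empty, all of whose letters are direct. The next theorem is proved in section~\ref{s:cohook}.

\begin{thm}\label{t:cohook}
A basic direct sum $M$ of string modules is balanced if and only if it satisfies the following condition.
\begin{itemize}
\item[(B)] If $\block(p_0,w,q_0)$ is non-empty, then either $\cohook(p_0,w,q_0)$ contains a summand of $M$, or $w$ is a path and the block contains all its occurrences.
\end{itemize}
It is faithfully balanced if and only if, in addition, every non-zero path occurs in $M$.
\end{thm}

A faithfully balanced $\Lambda_n$-module has at least $n$ non-isomorphic indecomposable summands, and it is observed in \cite{CMRS} that this can fail for other orientations when $n\ge5$. In section~\ref{s:typeA} we find the bound which replaces it.

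\begin{thm}\label{t:typeA}
Let $Q$ be a quiver of type $A_n$ with $u\ge1$ arrows in one direction and $v\ge1$ in the other. Any faithfully balanced $KQ$-module has at least $\max\{u,v\}+2$ non-isomorphic indecomposable summands. For all $u$ and $v$, the bound is attained when $Q$ has a unique sink.
\end{thm}

Section~\ref{s:count} extends the counts of \cite{CMRS}, made there for $\Lambda_n$ and quadratic Nakayama algebras, to all Nakayama algebras. We have no closed counting formula for general string algebras. Section~\ref{s:remove} gives a negative answer to the question in \cite[Remark 5.9]{CMRS}.

The subfunctors used below come from the functorial filtration method \cite{GP,Rin,BR,CB18}. Computing the cokernel of an approximation from a staircase of incomparable maps is the idea of \cite[Lemma 3.2]{CMRS}. The main new step is Lemma~\ref{l:band}, which shows that a band of degree $d$ has the effect of the substitution $R\mapsto B^dR$.

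\section{Traces and biendomorphisms}
In this section $\Lambda$ is any finite-dimensional algebra. We write $[X,Y]$ for $\dim\Hom_\Lambda(X,Y)$. The \emph{trace} $\tr_MX$ is the sum of the images of all maps $M\to X$, and the \emph{reject} $\rej_MX$ is the intersection of the kernels of all maps $X\to M$. We need Auslander's theorem that $Y\cong Y'$ if $[Y,X]=[Y',X]$ for all $X$; see \cite{Aus,Bon}. The first half of the following proof is a quantitative form of \cite[Lemma 2.1]{CMRS}.

\begin{lem}\label{l:defect}
Suppose that $Y\in\add(M)$ and $Z$ satisfy $\dim\tr_MX=[Y,X]-[Z,X]$ for all $X$. Then $\delta(M)=\dim\rej_MZ$.
\end{lem}

\begin{proof}
Let $\Lambda\to M_0$ be a left $\add(M)$-approximation, with cokernel $C$, and let $C\to M_1$ be a left $\add(M)$-approximation. The sequence
\[
\Hom(M_1,M)\to\Hom(M_0,M)\to M\to0
\]
is exact. Applying $\Hom_E(-,M)$ identifies $\End_E(M)$ with the kernel of $M_0\to M_1$, compatibly with the maps from $\Lambda$. So $\delta(M)$ is the dimension of $\ker(C\to M_1)=\rej_MC$.

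By the approximation property, the image of $\Hom(M_0,X)\to\Hom(\Lambda,X)=X$ is $\tr_MX$. Hence $\dim\tr_MX=[M_0,X]-[C,X]$, and Auslander's theorem gives $C\oplus Y\cong Z\oplus M_0$. The reject is additive and vanishes on $\add(M)$, so the result follows.
\end{proof}

\section{Chains for string algebras}
Now let $\Lambda$ be a string algebra. A \emph{chain along} a word $W=w_1w_2\cdots$ in a module $X$ is a sequence $x_0,x_1,\dots$ of elements at the successive vertices of $W$, such that $x_t=\alpha x_{t-1}$ if $w_t=\alpha$, and $x_{t-1}=\alpha x_t$ if $w_t=\alpha^{-1}$. It is a \emph{$W$-chain} if $W$ is infinite, or if its last term is killed by the direct letter, if any, on the side where $W$ would continue.

The only $\infty$-chain is the single term $0$. A $B^d\infty$-chain, extended by zeros, is the same as a chain along $B^d$ with last term $0$. So in all cases a $B^dR$-chain is a chain along $B^d$ followed by an $R$-chain.

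Fix a vertex $i$, and let $U$ be the functor $X\mapsto e_iX$. For a word $W$ starting at $i$, the first terms of the $W$-chains form a subspace $W(X)$ of $U(X)$, so we regard $W$ as a subfunctor of $U$. If $W<W'$, any $W'$-chain can be \emph{truncated} to a $W$-chain, by keeping its terms along the common initial part and putting zeros afterwards. Indeed, after that part $W$ ends or has a direct letter, while $W'$ ends or has an inverse letter, so the direct letter on that side kills the last term kept. Thus $W'(X)\subseteq W(X)$.

For a chain along $B^d$ we write $u_j=x_{j|B|}$, where $0\le j\le d$ and $|B|$ is the length of $B$. The next lemma collects standard facts; compare \cite{BR,CB18}.

\begin{lem}\label{l:chains}
Let $X$ be a module.
\begin{itemize}
\item[(i)] If $W$ is a string or a periodic word, then $W(X)$ is the sum of the $X_x$ such that the word of $x$ on the side of $W$ is $\ge W$.
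\item[(ii)] If $L^{-1}R$ is a string, maps $M(L^{-1}R)\to X$ correspond to pairs consisting of an $L$-chain and an $R$-chain with the same first term. Maps $N(W)\to X$ correspond to $W$-chains with first term $0$.
\item[(iii)] Let $\chi=\sum_{j=0}^dc_jT^j$ with $d\ge1$ and $c_0c_d\ne0$. Let $Y=M(B,K[T]/(\chi))$, where $T$ is transport once along $B$. Maps $Y\to X$ correspond to chains along $B^d$ with $\sum_jc_ju_j=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) An arrow $\alpha$ carries $X_x$ isomorphically to the space at the next point if a word of $x$ begins with $\alpha$, and kills it otherwise. This proves the claim for empty words. For strings it follows by induction, since $(\alpha W)(X)=\alpha^{-1}(W(X))$ and $(\alpha^{-1}W)(X)=\alpha(W(X))$.

Let $W$ be periodic. Transporting an element of $X_x$ along its word and truncating gives one inclusion. For the other, take a long initial part $W_0$ of $W$ which is followed by an inverse letter. Then $W_0<W$, and none of the finitely many points of $X$ has a word $W'$ with $W_0\le W'<W$.

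(ii), (iii) Consider the module with generators $x_t$ and the stated relations. The span of the generators is closed under the arrows: if the word leaves a position by an inverse letter, the direct letter on the same side kills that generator. In (iii), to treat the outer sides of $u_0$ and $u_d$, express each of them in terms of the other $u_j$. The module maps onto the given string or band module, and comparing dimensions shows that this is an isomorphism. For $N(W)$, note that $x_0=0$ forces the terms before the first inverse letter to vanish, and turns that letter into an end condition.
\end{proof}

The next two lemmas describe the two kinds of step in a sweep. In both, $R$ is a finite right word or $\infty$.

\begin{lem}\label{l:string}
Suppose that $R'<R$, that $L^{-1}R'$ is a string, and that $L^{-1}R$ is a string unless $R=\infty$. Put $Y=M(L^{-1}R')$, $Z=M(L^{-1}R)$ and $\Phi=L\cap R'$. Then $\Phi$ is the image of a map $\Hom(Y,-)\to U$, and
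\begin{itemize}
\item[(i)] $\dim((\Phi+R)/R)(X)=[Y,X]-[Z,X]-[N(R'),X]+[N(R),X]$;
\item[(ii)] $(L+R)/(\Phi+R)\cong(L+R')/R'$.
\end{itemize}
\end{lem}

\begin{proof}
Lemma~\ref{l:chains}(ii) gives the first assertion, and also
\[
[Z,X]=\dim(L\cap R)(X)+[N(L),X]+[N(R),X],
\]
with the same formula for $Y$ and $R'$. Subtracting gives (i), since $R\subseteq R'$ as functors. Both sides of (ii) are isomorphic to $L/(L\cap R')$.
\end{proof}

\begin{lem}\label{l:band}
Let $y=(L,B^\infty)$ be a point of a band, so that $L=(B^{-1})^\infty$. Let $\chi$ and $Y$ be as in Lemma~\ref{l:chains}(iii), and let $\Phi\subseteq L$ be the image of the map $\Hom(Y,-)\to U$ given by $u_d$. Suppose that $B^\infty<R$, and that $L^{-1}R$ is a word unless $R=\infty$. Put $R'=B^dR$. Then $R'<R$, and
\begin{itemize}
\item[(i)] $\dim((\Phi+R)/R)(X)=[Y,X]-[N(R'),X]+[N(R),X]$;
\item[(ii)] $(L+R)/(\Phi+R)$ is isomorphic to a subfunctor $F'$ of $U/R'$ with the following property: if $\chi(T)$ vanishes on $X_y$, for example if $X_y=0$, then $F'(X)$ is the image of $\bigoplus_{\ell(x)>L}X_x$.
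\end{itemize}
\end{lem}

\begin{proof}
We have $BR<R$. This is clear for $R=\infty$. Otherwise, $R\le BR$ would give $R\le B^tR$ for all $t$, contradicting $B^\infty<R$. It follows that $R'<R$.

Let $H$ be the space of $R'$-chains in $X$. We define $\sigma:H\to H$ as follows. Dropping the first $|B|$ terms of $h\in H$ leaves a chain along $B^{d-1}$ followed by an $R$-chain. We truncate the latter to a $BR$-chain, or pad it with zeros if $R=\infty$. Each term of $\sigma h$ is zero or is the term of $h$ lying $|B|$ places further on, so $\sigma$ is nilpotent. Also $u_j(\sigma h)=u_{j+1}(h)$ for $j<d$. Hence the map
\[
\psi:H\to e_iX,\qquad \psi(h)=\sum_{j=0}^dc_ju_j(h),
\]
equals $u_0\circ\chi(\sigma)$. Since $c_0\ne0$, the operator $\chi(\sigma)$ is invertible. Therefore
\begin{equation}\label{e:psi}
\psi(H)=R'(X)\qquad\text{and}\qquad\dim\ker\psi=[N(R'),X].
\end{equation}

(i) An element of $\ker\psi$ is a map $f:Y\to X$ together with an $R$-chain starting at $u_d(f)$. So the maps with $u_d(f)\in R(X)$ form a space of dimension $[N(R'),X]-[N(R),X]$. This space is the kernel of the surjection $\Hom(Y,X)\to((\Phi+R)/R)(X)$.

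(ii) Any $v\in L(X)$ is the last term $u_d$ of a chain along $B^d$. Put
\[
\theta(v)=\sum_{j=0}^dc_ju_j+R'(X).
\]
Two choices differ by a chain with last term $0$. This extends by zeros to an element of $H$, so by \eqref{e:psi} we obtain a well-defined natural map $\theta:L\to U/R'$. It kills $\Phi$ by definition, and $L\cap R$ by \eqref{e:psi}. Conversely, suppose that $\theta(v)=0$. Then $\sum_jc_ju_j=\psi(h)$ for some $h\in H$. Subtracting the part of $h$ along $B^d$ from our chain gives a map $Y\to X$, so $v\in\Phi(X)+R(X)$. Thus $\ker\theta=L\cap(\Phi+R)$, and the image $F'$ of $\theta$ is isomorphic to $(L+R)/(\Phi+R)$.

To find $F'(X)$, write $L(X)=X_y\oplus X'$ with $X'=\bigoplus_{\ell(x)>L}X_x$. Define an operator $S$ on $L(X)$ by letting it act on $X_x$ as transport along $B^{-1}$ if $\ell(x)$ begins with $B^{-1}$, and as zero otherwise. It acts as $T^{-1}$ on $X_y$. It preserves $X'$ and is nilpotent there, since a word other than $L$ begins with only finitely many copies of $B^{-1}$. Transport followed by truncation gives a chain with $u_j=S^{d-j}v$, so $\theta$ is induced by $\sum_jc_jS^{d-j}$. This operator is zero on $X_y$ by hypothesis, and is invertible on $X'$ since $c_d\ne0$.
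\end{proof}

\section{Balanced modules for string algebras}\label{s:main}
Fix a module $M$ and a vertex $i$. Let $y_1,\dots,y_m$ be the active points of the upward sweep at $i$, and put $L_k=\ell(y_k)$. Let $R_0=\infty$, and let $R_k$ be the value of $R$ just after $y_k$ is examined. We first check that the sweep makes sense.

\begin{lem}
Each $L_k^{-1}R_k$ is a word, and so is $L_k^{-1}R_{k-1}$ for $k>1$. Moreover $R_0>R_1>\dots>R_m$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k>1$, both $L_{k-1}^{-1}R_{k-1}$ and $L_k^{-1}r(y_k)$ are words, and we have $L_{k-1}\le L_k$ and $r(y_k)<R_{k-1}$. A zero relation in $L_k^{-1}R_{k-1}$ would consist of an initial run of inverse letters in one of $L_k,R_{k-1}$ and an initial run of direct letters in the other. An initial run of direct letters in a word also begins every smaller word. So the relation would occur in one of the two given words, which is impossible.

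Now $L_k^{-1}R_k$ is the string of $y_k$, or is $L_k^{-1}R_{k-1}$ again, or is part of a band. The inequality $R_k<R_{k-1}$ holds by definition or by Lemma~\ref{l:band}.
\end{proof}

If $y_k$ lies on a string, let $Y_k$, $Z_k$ and $\Phi_k$ be given by Lemma~\ref{l:string}, with $(L,R,R')=(L_k,R_{k-1},R_k)$. If $y_k$ lies on a band, let $Y_k$ and $\Phi_k$ be given by Lemma~\ref{l:band}, with $\chi$ the minimal polynomial of $T$ on $M_{y_k}$, and put $Z_k=0$. In both cases $Y_k$ is a summand of $M$; for a band, this is because $K[T]/(\chi)$ is a summand of $M_{y_k}$.

\begin{pro}\label{p:trace}
For every module $X$ we have
\[
\dim e_i\tr_MX=\sum_{k=1}^m\bigl([Y_k,X]-[Z_k,X]\bigr)-[N(R_m),X].
\]
If $X$ is a string module, this is the number of its points $x$ at $i$ such that $\ell(x)\ge L_k$ and $r(x)\ge R_k$ for some $k$.
\end{pro}

\begin{proof}
For a $K$-linear functor $F$ from modules to vector spaces, let $tF$ be the subfunctor generated by $F(M)$. Thus $(tU)(X)=e_i\tr_MX$. Put
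\[
F_k=(L_k+R_{k-1})/R_{k-1},\qquad G_k=(\Phi_k+R_{k-1})/R_{k-1},\qquad F_{m+1}=0.
\]
The first point in the list, if there is one, is active. So $F_1(M)=U(M)$ and $tF_1=tU$. The subfunctor $G_k$ of $F_k$ is generated by an element of $F_k(Y_k)$, and $Y_k\in\add(M)$. Hence $G_k\subseteq tF_k$ and $tF_k/G_k=t(F_k/G_k)$.

By part (ii) of Lemma~\ref{l:string} or~\ref{l:band}, the functor $F_k/G_k$ is isomorphic to a subfunctor $F_k'$ of $U/R_k$. We claim that $F_k'(M)$ is the image of the sum of the $M_x$ with
\begin{equation}\label{e:later}
\ell(x)>L_k\quad\text{and}\quad r(x)<R_k.
\end{equation}
For a band this follows from Lemmas~\ref{l:band}(ii) and~\ref{l:chains}(i). For a string we must exclude a point with $\ell(x)=L_k$ and $r(x)<R_k=r(y_k)$. Such a point would lie on a string and be examined before $y_k$. This would give $R_{k-1}\le r(x)<r(y_k)$, so $y_k$ would not be active.

The points satisfying \eqref{e:later} are exactly those after $y_k$ in the list with $r(x)<R_k$. The first of them is $y_{k+1}$, and there are none if $k=m$. Therefore $F_k'(M)=F_{k+1}(M)$ inside $(U/R_k)(M)$, and so $tF_k'=tF_{k+1}$. We conclude that $tF_k/G_k\cong tF_{k+1}$, and hence
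\[
\dim e_i\tr_MX=\sum_{k=1}^m\dim G_k(X).
\]
Substituting part (i) of Lemmas~\ref{l:string} and~\ref{l:band}, the terms involving $N$ telescope, and we obtain the formula.

If $X$ is a string module, then $\dim G_k(X)=\dim F_k(X)-\dim F_k'(X)$ is the number of points with $\ell(x)\ge L_k$ and $R_k\le r(x)<R_{k-1}$. Since the $L_k$ increase and the $R_k$ decrease, these sets partition the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Sum the formula of Proposition~\ref{p:trace} over all vertices. Lemma~\ref{l:defect} then gives $\delta(M)=\dim\rej_MZ$, where $Z$ is the direct sum of the corner modules.

The duality $D=\Hom_K(-,K)$ exchanges direct and inverse letters and preserves the degrees of bands. So the downward sweep for $M$ is the upward sweep for the $\Lambda^{op}$-module $DM$. Also $D(\rej_MX)\cong DX/\tr_{DM}DX$. By the second part of Proposition~\ref{p:trace}, if $X$ is a string module, then $\dim\rej_MX$ is the number of its uncovered points. This proves the formula for $\delta(M)$. Finally, the annihilator of $M$ is $\rej_M\Lambda$, and the indecomposable projective modules are string modules.
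\end{proof}

\section{Cohooks}\label{s:cohook}
We use the description of maps between string modules in \cite{CB89}. Suppose that $x$ and $x'$ are points of string modules $X$ and $X'$, with $\ell(x)\le\ell(x')$ and $r(x)\le r(x')$. Then there is a \emph{graph map} $X\to X'$, which matches up the basis vectors along the longest common substring through $x$ and $x'$ and kills all other basis vectors. These maps span $\Hom(X,X')$.

\begin{proof}[Proof of Theorem \ref{t:cohook}]
A biendomorphism preserves each indecomposable summand of $M$. An ordered pair $(s,t)$ of basis vectors in one summand is the same as an occurrence of a string $w$, namely the walk from $s$ to $t$. So a linear map $b$ preserving the summands is a function on the occurrences of all strings, its value at $(s,t)$ being the coefficient of $t$ in $b(s)$. A path acts as the indicator function of the set of its occurrences. In particular, $M$ is faithful if and only if every non-zero path occurs.

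Order the occurrences of $w$ componentwise. Call an occurrence $(p,q)$ \emph{killed} if $M$ has a summand of one of the following forms:
\begin{itemize}
\item $M(p'^{-1}v)$, where $p'\le p$, $v<wq$ and $v$ does not begin with $w$;
\item $M(v^{-1}q')$, where $q'\ge q$, $v>w^{-1}p$ and $v$ does not begin with $w^{-1}$.
\end{itemize}
Let $f:X\to X'$ be a graph map between summands, and compare the coefficients of a basis vector $t'$ in $bf(s)$ and $fb(s)$. If $s$ and $t'$ both lie on the common substring, the equation says that $b$ agrees on two comparable occurrences. If just one of them does, it says that $b$ vanishes on a killed occurrence. Otherwise it is trivial. All comparable pairs and all killed occurrences arise in this way.

Thus $\End_E(M)$ has as a basis the indicator functions of the \emph{surviving components}. By these we mean the connected components, in the comparability graph on the occurrences of some $w$, which have no killed element. So $M$ is balanced if and only if each surviving component is the set of all occurrences of a path.

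Suppose that $\cohook(p_0,w,q_0)$ contains no summand of $M$, and let $(p,q)$ be in the block. If $(p',q')\le(p,q)$, then $p'\le p_0$, and $q'\ge q_0$ since otherwise $M(p'^{-1}wq')$ is in the cohook. Similarly the block contains every occurrence above $(p,q)$. A summand killing $(p,q)$ would also lie in the cohook, since the comparison involving $v$ is decided within $w$ or $w^{-1}$. So the block is a union of surviving components. Hence a balanced module satisfies (B).

Conversely, assume (B), and let $\mathcal K$ be a surviving component for $w$. Let $p_0$ be the largest first entry in $\mathcal K$ and $q_0$ the smallest second entry, so that $\mathcal K\subseteq\block(p_0,w,q_0)$. Choose $o\in\mathcal K$ with first entry $p_0$. Suppose that $M(p^{-1}v)$ is a summand, with $p\le p_0$ and $v<wq_0$. If $v$ does not begin with $w$, then $o$ is killed. If $v=wq$, then $(p,q)\le o$, so $(p,q)\in\mathcal K$, although $q<q_0$. Both cases are impossible, and the other half of the cohook is excluded in the same way.

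By (B), $w$ is a path and $p_0$ is the largest first entry among all its occurrences. Since the path $w$ acts as a biendomorphism, every component for $w$ survives. So every component contains an occurrence with this largest first entry. Such occurrences are comparable, so $\mathcal K$ is the only component.
\end{proof}

\begin{exa}
We recover \cite[Theorem 1.1]{CMRS}. Let $M_{ab}$ be the $\Lambda_n$-module supported on $[a,b]$, and take $p_0$ and $q_0$ empty. If $w$ is the path from $i$ to $j$, the cohook consists of the $M_{ib}$ with $b>j$ and the $M_{aj}$ with $a<i$. This is the cohook of $M_{ij}$ in \cite{CMRS}. If $w$ is the inverse letter from $i+1$ to $i$, it consists of the modules with top at $i+1$ or socle at $i$, which is a virtual cohook. So a faithfully balanced module has $M_{1n}$ as a summand, and has a summand in the cohook of every other summand and in every virtual cohook.

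Conversely, these three conditions imply (B). Each summand is joined to $M_{1n}$ by a sequence of summands, each in the cohook of the previous one. If $w$ is a path, start such a sequence in the block. Either the block contains $M_{1n}$, and hence all occurrences, or the first term outside the block is in $\cohook(p_0,w,q_0)$. If $w$ is the reverse of the path from $i$ to $j>i$, then the block contains $M_{1n}$. Start the sequence in the virtual cohook for $i$ and $i+1$. Its last term outside the block is in $\cohook(p_0,w,q_0)$.
\end{exa}

\section{Number of summands in type $A$}\label{s:typeA}
Number the vertices $1,\dots,n$ from left to right, and give the number $k$ to the arrow between $k$ and $k+1$. We denote an indecomposable module by its support $[a+1,b]$. A basic module $M$ defines a graph on $\{0,\dots,n\}$, with an edge $\{a,b\}$ for each summand $[a+1,b]$.

\begin{proof}[Proof of Theorem \ref{t:typeA}]
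We may assume that $M$ is basic and faithfully balanced. Its graph has no isolated vertex. For $0$ and $n$ this follows from faithfulness. If $k$ were isolated, with $0<k<n$, then arrow $k$ would act as an isomorphism between $e_kM$ and $e_{k+1}M$. Its inverse would be a biendomorphism not coming from $KQ$.

We claim that each component of the graph contains the number of an arrow pointing left. Suppose that one does not, and choose an edge $\{a,b\}$ in it with $b-a$ maximal. Let $w$ be the walk from $a+1$ to $b$, and take $p_0,q_0$ empty. The arrows $a$ and $b$ point right if they exist, so the block consists of the summand $[a+1,b]$ alone. A module in the cohook corresponds to an edge at $a$ or $b$ which is either longer than $\{a,b\}$, or has an arrow pointing left as its other end. No such module is a summand. By Theorem~\ref{t:cohook}, $w$ is a path occurring in no other summand. Since all paths occur, this forces $a=0$ and $b=n$. Then all arrows point right, a contradiction.

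By symmetry, each component also contains the number of an arrow pointing right. So there are at most $m=\min\{u,v\}$ components, and at least $n+1-m=\max\{u,v\}+2$ edges.

Now let the arrows $1,\dots,u$ point right and the others left. Pair arrow $u-k$ with arrow $u+1+k$ for $1\le k<m$. Let $M$ be the sum of the faithful module $X=[1,n]$, the modules $[u-k+1,u+k+1]$ for $1\le k<m$, and the modules $[1,c]$ for the unpaired arrows $c$. It has $n+1-m$ summands, each a submodule or quotient of $X$.

A biendomorphism of $M$ is therefore determined by its restriction to $X$. This restriction preserves each $[u-k+1,u+k+1]$. For unpaired $c$, it preserves $[c+1,n]$ if $c\le u$, and $[1,c]$ if $c>u$. Since $u$ and $u+1$ are unpaired, the submodule generated by any basis vector of $X$ is an intersection of such subspaces. So the restriction sends each basis vector into the submodule it generates, and is therefore given by a linear combination of paths.
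\end{proof}

\section{Counting for Nakayama algebras}\label{s:count}
In this section $\Lambda$ is any Nakayama algebra, with $p$ indecomposable projective-injective modules. A \emph{leaf} is a pair $(T,S)$ of simple modules with $\Ext^1(T,S)\ne0$. We regard it as having socle $T$, top $S$ and length $0$. A \emph{position} is a leaf or an indecomposable module. Positions with the same top form a \emph{row}, and those with the same socle form a \emph{column}. Rows and columns are called \emph{lines}. The \emph{cohook} of a position consists of the longer positions in its two lines.

By \cite[Corollary 4.2]{CMRS}, a module is faithfully balanced if and only if it has all indecomposable projective-injective modules as summands, and has a summand in the cohook of every other indecomposable summand and of every leaf.

Call a position \emph{exposed} if neither of its lines contains a projective-injective module, and let $a$ be the number of exposed leaves. A \emph{placement} is a set $A$ of exposed positions, no two in a line. Let $m(A)$ be the number of modules in $A$. Let $f(A)$ be the number of indecomposable modules which are not projective-injective, not in $A$, and not in the cohook of a member of $A$. This statistic is modelled on $q$-rook theory \cite{GR}. A \emph{cut} is a non-zero proper submodule $P'$ of an indecomposable projective-injective module $P$. Its leaf is $(\soc(P/P'),\Top P')$.

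\begin{thm}
Write $|M|$ for the number of indecomposable summands of $M$.
\begin{itemize}
\item[(i)] Summing over the basic faithfully balanced modules and over the placements,
\[
\sum_Mx^{|M|}=x^p\sum_A(-1)^{|A|}x^{m(A)}(1+x)^{f(A)}.
\]
\item[(ii)] The least value of $|M|$ is $p+a$, and it is attained by exactly
\[
\sum_\phi\prod_P(m_P+1)!
\]
modules. Here $\phi$ runs over the ways of choosing one cut for each exposed leaf, and $m_P$ is the number of chosen cuts in $P$.
\end{itemize}
\end{thm}

For $\Lambda_n$, part (ii) is the count $n!$ of \cite[Corollary 6.3]{CMRS}, which we use in the proof. A weighted enumeration for more general tableaux is announced in \cite{CJR}; we do not know whether it overlaps with (i).

\begin{proof}
(i) Consider basic modules $M$ containing all the projective-injective indecomposables. Call an exposed position \emph{bad} if it is a leaf or a summand, and its cohook contains no summand. Then $M$ is faithfully balanced if and only if no position is bad. Two bad positions cannot share a line, since the longer would be a summand in the cohook of the shorter. The modules for which every member of a placement $A$ is bad have generating function $x^{p+m(A)}(1+x)^{f(A)}$. Now apply inclusion-exclusion.

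(ii) Given $\phi$, the chosen cuts in $P$ form a chain $P=P_0\supset\dots\supset P_{m_P+1}=0$. The subquotients $P_{i-1}/P_j$ form a copy of the staircase of indecomposable $\Lambda_{m_P+1}$-modules. Distinct lines in these staircases, for the same or different $P$, lie in distinct lines for $\Lambda$. In each staircase choose one of the $(m_P+1)!$ faithfully balanced modules with $m_P+1$ summands. Their sum satisfies the criterion above and has $p+a$ summands.

Conversely, let $M$ be basic and faithfully balanced. For each exposed leaf, at least one of its lines contains a summand. Take the longest summand in each such line. These summands are not projective-injective, so none is longest in both of its lines. Hence they are distinct, and $|M|\ge p+a$.

If equality holds, each exposed leaf $\lambda$ contributes exactly one summand $X_\lambda$, and these are all the summands which are not projective-injective. Now $X_\lambda$ is a proper submodule or quotient of the longest summand in its other line. By descending induction on length, this identifies $X_\lambda$ with a subquotient of some $P$. The end of $X_\lambda$ which is not shared with the longer summand is a cut with leaf $\lambda$. This defines $\phi$. The summands assigned to $P$ lie in its staircase, number $m_P+1$, and satisfy the criterion for $\Lambda_{m_P+1}$. The two constructions are mutually inverse.
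\end{proof}

\section{Removing one summand}\label{s:remove}
Over a Nakayama algebra, if a faithfully balanced module has a faithfully balanced proper summand, then it has one whose complement is indecomposable \cite[Lemma 5.8]{CMRS}. The remark following that lemma asks about other algebras. We use Morita's theorem \cite[Theorem 1.1]{Mor}: if $L$ and $L\oplus X$ are faithfully balanced and $X$ is indecomposable, then $L$ generates or cogenerates $X$.

\begin{pro}
There is a basic faithfully balanced module which has a faithfully balanced proper summand, but none with indecomposable complement.
\end{pro}

\begin{proof}
Let $A_0$ be the quotient of $\Lambda_9$ by the paths of length three and the path $4\to5\to6$. The sum $L_0$ of its indecomposable projective-injective modules has tops $1,2,3,5,6,7$ and socles $3,4,5,7,8,9$. So it is faithfully balanced, by the criterion in section~\ref{s:count}. Let $H$ be the trivial extension of the Kronecker algebra $b\rightrightarrows a$. Put $\Lambda=A_0\otimes_KH$ and $L=L_0\otimes_KH$. Then $L$ is faithfully balanced, since commutants are compatible with tensor products. It is also basic and projective-injective, so it is a summand of every faithful module.

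The path algebra $A$ of the quiver
\[
i=(4,a)\longrightarrow(5,a)\leftleftarrows(5,b)\longrightarrow(6,b)=j
\]
is a quotient of $\Lambda$. From the tops and socles of $L_0$, any $A$-module $X$ has $\tr_LX=(1-e_i)X$ and $\rej_LX=e_jX$. For large $m$, all indecomposable summands of the tilting $A$-module $T=\tau^{-m}A$ are sincere \cite[Proposition IX.5.6]{ASS}. So none of them is generated or cogenerated by $L$.

Nevertheless $L\oplus T$ is faithfully balanced. Given a biendomorphism, we may subtract an element of $\Lambda$ and assume that it vanishes on $L$. It then kills $\tr_LT$ and maps $T$ into $\rej_LT$. As tilting modules are balanced, it acts on $T$ as an element of $e_jAe_i$, which is zero.

Choose a minimal non-zero summand $T'$ of $T$ such that $L\oplus T'$ is faithfully balanced. By Morita's theorem $T'$ is decomposable. Removing an indecomposable summand of $L$ from $L\oplus T'$ destroys faithfulness. Removing one of $T'$ leaves a module which is not balanced, by minimality.
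\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.
\bibitem{Aus} M. Auslander, \emph{Representation theory of finite-dimensional algebras}, Contemp. Math. \textbf{13} (1982), 27--39.
\bibitem{Bon} K. Bongartz, \emph{A generalization of a theorem of M. Auslander}, Bull. London Math. Soc. \textbf{21} (1989), 255--256.
\bibitem{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.
\bibitem{CJR} S. Corteel, J. Jang and B. Rognerud, \emph{The extra slow Tamari lattice}, arXiv:2605.20903.
\bibitem{CB89} W. Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra \textbf{126} (1989), 259--263.
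\bibitem{CB18} W. Crawley-Boevey, \emph{Classification of modules for infinite-dimensional string algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3289--3313.
\bibitem{CMRS} W. Crawley-Boevey, B. Ma, B. Rognerud and J. Sauter, \emph{Combinatorics of faithfully balanced modules}, arXiv:1905.00613.
\bibitem{GR} A. M. Garsia and J. B. Remmel, \emph{$Q$-counting rook configurations and a formula of Frobenius}, J. Combin. Theory Ser. A \textbf{41} (1986), 246--275.
\bibitem{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.
\bibitem{MS} B. Ma and J. Sauter, \emph{On faithfully balanced modules, F-cotilting and F-Auslander algebras}, arXiv:1901.07855.
\bibitem{Mor} K. Morita, \emph{On algebras for which every faithful representation is its own second commutator}, Math. Z. \textbf{69} (1958), 429--434.
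\bibitem{Rin} C. M. Ringel, \emph{The indecomposable representations of the dihedral $2$-groups}, Math. Ann. \textbf{214} (1975), 19--34.
\end{thebibliography}
\end{document}
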